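# An exact criterion for rate-induced tipping

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kiers proved that a map with a drifting parameter tracks a stable path if the drift is slow, and reaches the end of the path at every rate if the path is forward inflowing stable (FIS). We show that these are the two extreme cases of one criterion, and we prove its converse at every speed limit and in every dimension. This gives an exact formula for the distance from a parameter shift to the shifts that tip. For a generic dissipative model, FIS is necessary and sufficient for the absence of tipping under all reparametrizations, on a $C^k$-open and dense set of shifts, $1\le k\le\infty$. The exceptional set cannot be removed, and the unrestricted problem is undecidable. We also find the sharp tracking error over all slow schedules, and we prove an exact converse for flows.

## 1. Setting and earlier results

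Let $f\in C^1(\mathbb R^\ell\times\mathbb R^m,\mathbb R^\ell)$. Fix parameters $\lambda_\pm$ and fixed points $X_\pm$ of $f_\pm=f(\cdot,\lambda_\pm)$ at which the derivative has spectral radius less than 1. Let $B$ be the basin of $X_+$ under $f_+$. It is open, and its complement is forward invariant.

For $1\le k\le\infty$, let $\mathcal S^k$ be the space of *shifts*. These are the $C^k$ maps $\Lambda:\mathbb R\to\mathbb R^m$ with $\Lambda(\pm\infty)=\lambda_\pm$ whose derivatives of orders up to $k$ tend to $0$ at $\pm\infty$. The topology is uniform convergence of $\Lambda$ and of each of these derivatives.

Write $f_s=f(\cdot,\Lambda(s))$ for $s\in\overline{\mathbb R}=[-\infty,\infty]$. A *stable path* is a continuous map $X:\overline{\mathbb R}\to\mathbb R^\ell$ with $X(\pm\infty)=X_\pm$ and $f_s(X(s))=X(s)$, such that $A(s)=Df_s(X(s))$ has spectral radius less than 1. By the implicit function theorem, a stable path persists under uniformly small changes of $\Lambda$.

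A *schedule* is a strictly increasing sequence $(s_n)_{n\in\mathbb Z}$ with $s_n\to\pm\infty$ as $n\to\pm\infty$. Its *speed* is $\sup_n(s_{n+1}-s_n)\in(0,\infty]$. The equation
$$x_{n+1}=f(x_n,\Lambda(s_n))$$
has exactly one solution with $x_n\to X_-$ as $n\to-\infty$, the *pullback solution*. Each $x_n$ depends continuously on the sequence $(\Lambda(s_j))_j$ in the sup norm. Both facts hold because, for $\lambda$ near $\lambda_-$, the maps $f(\cdot,\lambda)$ uniformly contract a small ball about $X_-$ in an adapted norm; compare [K, Theorem 3].

The schedule *tips* if $x_n\not\to X_+$ as $n\to\infty$. For $0<v\le\infty$ put
$$\mathcal T_v=\{\Lambda\in\mathcal S^k:\text{ some schedule of speed at most }v\text{ tips}\}.$$

The schedule $s_n=rn$ is the constant rate $r$. Every schedule has the form $\sigma(rn)$ for a smooth increasing reparametrization $\sigma$. If the speed is finite, $\sigma'$ can be taken bounded, so that $\Lambda\circ\sigma\in\mathcal S^1$.

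For a stable path, Kiers [K] proved the following.

- **Slow tracking** (Theorems 7 and 18). For $s_n=rn$, we have $\sup_n|x_n-X(rn)|\to0$ as $r\to0$, and small rates do not tip.
- **A sufficient condition against tipping** (Theorem 24). No rate tips if the path is *FIS*. This means that there are compact sets $K(s)$, increasing in $s$, with $f_s(K(s))\subset K(s)$, such that
$$X_-\in\operatorname{int}\bigcap_sK(s),\qquad K_+:=\overline{\bigcup_sK(s)}\ \text{ is a compact neighbourhood of }X_+\text{ contained in }B.\tag{1}$$
- **Two sufficient conditions for tipping** (Theorems 22 and 23). Large rates tip if $f_+(f_0(X_-))$ lies in the basin of another attracting fixed point of $f_+$. Some schedule tips if a point of the path lies in the basin of another stable path at a later time.

These results follow work on flows by Ashwin, Perryman and Wieczorek [APW] and by Kiers and Jones [KJ]. The latter introduced FIS, and noted by a borderline example that it is not always necessary.

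Later, Wieczorek, Xie and Ashwin [WXA] gave a sufficient condition for tipping of flows, forward threshold instability. For a given input and a regular equilibrium edge state, they also characterized tipping by connecting orbits of the compactified nonautonomous system. Zhang [Z] found a sharp speed threshold for the scalar equation $\dot x=f(x+\lambda(t))$. For maps, Jelbart and Kuehn [JK] developed a slow-manifold theory that applies to constant rates. Wang, Zheng and Altmann [WZA] gave numerical and heuristic evidence for fractal sets of critical rates.

I know of no earlier converse to the FIS theorem, for maps or for flows. The gap between Kiers's conditions for and against tipping contains open sets of shifts (Section 8).

## 2. New results

**Definition.** Let $0<v\le\infty$ and $\eta\ge0$. A *$(v,\eta)$-family* for $\Lambda$ is a family of closed sets $K(s)\subset\mathbb R^\ell$, $s\in\mathbb R$, such that:

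- **(I1)** $f(K(s),\lambda)\subset K(t)$ whenever $0\le t-s\le v$ and $|\lambda-\Lambda(s)|\le\eta$.
- **(I2)** A fixed neighbourhood of $X_-$ lies in $K(s)$ for all sufficiently negative $s$, and for all $s$ if $v=\infty$.
- **(I3)** A fixed compact subset of $B$ contains $K(s)$ for all sufficiently large $s$.

We call $\eta$ the *margin*. The definition involves only the frozen maps. A stable path is FIS exactly when there is an $(\infty,0)$-family (Lemma 3).

For $u=(u_0,\dots,u_{N-1})\in(\mathbb R^m)^N$, put
$$F_N^\pm(x,u)=f(\cdot,\lambda_\pm+u_{N-1})\circ\dots\circ f(\cdot,\lambda_\pm+u_0)(x).$$
We use three hypotheses on the model $f$.

- **(H1)** Either $B$ is bounded, or $f$ is *dissipative*: for every bounded $P\subset\mathbb R^m$ there is a compact neighbourhood $Q$ of $X_-$ with $f(Q\times P)\subset Q$.
- **(H2)** $D_uF_N^-(X_-,0)$ is onto for some $N$. For each $z\notin B$, $D_uF_N^+(z,0)$ is onto for some $N=N(z)$.
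- **(H3)** For each $z\notin B$, $Df_+(f_+^n(z))$ is invertible for all large $n$.

Every example in [K] satisfies (H1). Some such hypothesis is needed. If the maps $f(\cdot,\lambda)$ are uniform global contractions for $\lambda$ near $\lambda_+$, then nothing tips, yet the pullback solutions need not be uniformly bounded, as FIS requires.

Hypothesis (H2) holds if the parameters include an additive forcing in $\mathbb R^\ell$, and (H3) holds if $f_+$ is a local diffeomorphism. Both are generic, even with a single parameter.

**Proposition 1.** Fix $\ell,m\ge1$, $\lambda_\pm$ and $1\le k\le\infty$. For a residual set of $f\in C^k$, in the weak or the strong topology, (H2) and (H3) hold for every choice of $X_\pm$.

**Theorem A (the criterion at every speed).** Assume (H1) and (H2). Let $\Lambda\in\mathcal S^k$ and $0<v\le\infty$.

1. With the conventions $\inf\emptyset=\infty$ and $\sup\emptyset=0$,
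$$\inf_{\tilde\Lambda\in\mathcal T_v}\|\tilde\Lambda-\Lambda\|_\infty=\sup\{\eta\ge0:\Lambda\text{ has a }(v,\eta)\text{-family}\}.$$
2. If $\Lambda$ has a $(v,0)$-family, then $\Lambda\notin\mathcal T_v$. If it has none, then $\Lambda$ is a limit in $\mathcal S^k$ of shifts in $\mathcal T_v$. These shifts can be chosen to agree with $\Lambda$ on any given bounded interval, and to tip at finite speed.

Part 1 determines the optimal speed threshold in the robust form of the slow tracking theorem. All shifts in some uniform neighbourhood of $\Lambda$ avoid tipping at speeds up to $v$ if and only if there is a $(v,\eta)$-family with $\eta>0$. For $v=\infty$, such a family can be taken to consist of finitely many nested compact sets (Lemma 3).

**Theorem B (converse to the FIS theorem).** Assume (H1)–(H3). The space $\mathcal S^k$ contains two disjoint open sets with dense union. Every shift in the first has an $(\infty,0)$-family, and every shift in the second lies in $\mathcal T_\infty$. In particular, on an open dense subset of the shifts that have a stable path,
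$$\text{no schedule tips}\iff\text{the path is FIS}.$$

No second attractor or edge state is assumed, and the basin boundary need not be smooth or hyperbolic.

**Theorem C (sharp slow tracking).** Let $\Lambda\in\mathcal S^1$ have a stable path. None of (H1)–(H3) is assumed. Then $\Lambda$ has a $(v,\eta)$-family for all small $v,\eta>0$. As $v\to0$,
$$x_n-X(s_n)=-\sum_{j\ge0}(s_{n-j}-s_{n-j-1})\,A(s_n)^jX'(s_n)+o(v),\tag{2}$$
uniformly in $n$ and over all schedules of speed at most $v$. The supremum of $|x_n-X(s_n)|$ over these schedules and all $n$ is $\Gamma v+o(v)$, where
$$\Gamma=\sup_s\ \max_{|p|=1}\ \sum_{j\ge0}\max\{0,\langle p,A(s)^jX'(s)\rangle\}.$$

For a constant rate $r$, (2) gives the familiar lag $-r(I-A)^{-1}X'$. The worst schedule can be much worse. For a scalar map with $A\equiv-\mu\in(-1,0)$, its leading error is larger by the factor $1/(1-\mu)$.

**Theorem D (no exact algorithm).** There is a fixed smooth shift $\Lambda$ and a computable list of rational models $f$ on $\mathbb R^{13}$, with rational coefficients, for which it is undecidable whether some schedule tips. Each model satisfies (H1)–(H3) and has a stable path. Each frozen basin of the path is either $\mathbb R^{13}$ or one fixed slab containing the whole path. Some of these models have no tipping schedule and are not FIS.

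Section 9 proves **Theorem E**: for dissipative flows with an additive forcing, FIS is equivalent to robust absence of tipping, with no exceptional set.

The converses concern all schedules. They do not locate the tipping rates of one fixed profile $\Lambda(rn)$. In Theorem B the tipping schedules may have unbounded steps.

Building invariant sets from reachable sets is a standard idea. It appears in converse theorems for barrier certificates [R, L] and in the intensity of attraction of [MM]. Those results allow arbitrary small disturbances of the whole equation, at all times. In Theorems A(2) and B the model is fixed, and only its own parameter, which may be scalar, is perturbed. The perturbation is small in $C^k$.

## 3. Two lemmas

**Lemma 2.** Suppose $x_{n+1}=f(x_n,\lambda_n)$ with $\lambda_n\to\lambda_+$, and $x_n$ lies in a fixed compact subset of $B$ for large $n$. Then $x_n\to X_+$.

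*Proof.* The set $\omega$ of limit points is a compact subset of $B$ with $f_+(\omega)=\omega$. Since $f_+^n\to X_+$ uniformly on compact subsets of $B$, we get $\omega=\{X_+\}$. ∎

**Lemma 3.** A stable path is FIS if and only if there is an $(\infty,0)$-family. If there is an $(\infty,\eta)$-family and $0\le\eta'<\eta$, then there is an increasing $(\infty,\eta')$-family with only finitely many different sets, all compact.

*Proof.* The sets in the definition of FIS clearly form an $(\infty,0)$-family.

Conversely, let $K$ be an $(\infty,\eta)$-family, and let $U$ be the neighbourhood in (I2). Define $L(t)$ as the closure of
$$U\cup\{f(x,\lambda):\ s\le t,\ x\in K(s),\ |\lambda-\Lambda(s)|\le\eta\}.$$
Then $L$ is increasing and $L(t)\subset K(t)$. Hence $f(L(t),\lambda)\subset L(t)$ whenever $|\lambda-\Lambda(t)|\le\eta$. By (I3), all the $L(t)$ lie in one compact subset of $B$.

To obtain FIS, add to $L(t)$, for all large $t$, a small closed adapted ball about $X_+$ that these $f_t$ map into itself.

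For the last statement, split $\mathbb R$ into finitely many intervals on each of which $\Lambda$ oscillates by at most $\eta-\eta'$. On each interval use the set $L(t)$ for one chosen point $t$ of that interval. ∎

## 4. Proof of Theorem A

Suppose $\Lambda$ has a $(v,\eta)$-family and $\|\tilde\Lambda-\Lambda\|_\infty\le\eta$. Consider the pullback solution for $\tilde\Lambda$ along a schedule of speed at most $v$. By (I2), $x_n\in K(s_n)$ for very negative $n$. By (I1), this holds for all $n$. By (I3) and Lemma 2, $x_n\to X_+$. Thus $\tilde\Lambda\notin\mathcal T_v$.

Both parts of the theorem now follow from this claim.

**Claim.** If $\Lambda$ has no $(v,\eta)$-family, then its uniform distance from $\mathcal T_v$ is at most $\eta$. If $\eta=0$, there are approximating shifts as in part 2.

**Step 1: steering at the two ends.** Fix $\varepsilon>0$, and call $u$ *small* if every $|u_i|<\varepsilon$. Let $W$ be the interior of
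$$\{y:\ F_N^+(y,u)\notin B\text{ for some }N\text{ and some small }u\}.$$
Let $z\notin B$ and $N=N(z)$. By (H2) and the implicit function theorem, the equation $F_N^+(y,u)=f_+^N(z)$ has a small solution $u$ for all $y$ near $z$. Hence
$$\mathbb R^\ell\setminus B\subset W.\tag{3}$$

Let $U$ be the closed ball of radius $1/j$ about $X_-$. For large $j$, (H2) shows that every point of $U$ equals $F_N^-(X_-,u)$ for a small $u$. In the dissipative case, also take $j$ so large that $U\subset Q$, where $Q$ is given by (H1) for the closed $\eta$-neighbourhood of $\Lambda(\mathbb R)$.

**Step 2: a chain from $U$ to $W$.** A *chain* is a finite sequence
$$x_0\in U,\qquad x_{i+1}=f(x_i,\Lambda(t_i)+w_i)\quad(0\le i<p),$$
with $0\le t_{i+1}-t_i\le v$ and $|w_i|\le\eta$. If $v<\infty$, we require $p\ge1$ and $t_0\le-j$, and we call the chain *complete* if $t_{p-1}\ge j$. If $v=\infty$, we allow $p=0$ and call every chain complete. Let $E$ be the set of endpoints $x_p$ of complete chains.

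Let $K(t)$ be the closure of the set of endpoints of chains with $p\ge1$ and $0\le t-t_{p-1}\le v$. Add $U$ to $K(t)$ if $t\le-j$ or $v=\infty$.

This family satisfies (I2). It also satisfies (I1): extend a chain by one step, or start a new chain in $U$, and pass to closures by continuity. Moreover $K(t)\subset\overline E$ for all large $t$.

If $\overline E\subset B$, then $\overline E$ is compact by (H1), so (I3) holds. This contradicts the hypothesis of the claim. Thus $\overline E$ meets the complement of $B$. By (3) and the openness of $W$, some complete chain ends in $W$.

Keeping $x_0$ and the $w_i$ fixed, we can make its times strictly increasing while it stays complete and ends in $W$. For $v=\infty$ this is clear. For $v<\infty$, move the times slightly, by convex combination, towards the equally spaced sequence with the same first and last terms.

**Step 3: realizing the chain.** Let $[a,b]$ be the smallest interval containing $[-j,j]$ and all the $t_i$. Put $\tau=\min(1,v)$ and define
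$$s_{-i}=a-i\tau\ \ (i\ge1),\qquad s_i=t_i\ \ (0\le i<p),\qquad s_{p-1+i}=b+i\tau\ \ (i\ge1).$$
This schedule has finite speed. The speed is at most $v$, since $a=t_0$ and $b=t_{p-1}$ when $v<\infty$.

By Step 1, choose small controls $(c_{-N},\dots,c_{-1})$ that steer $X_-$ to $x_0$. Also choose small controls $(c_p,\dots,c_{p+N'-1})$ that steer $x_p$ out of $B$. Put $c_n=0$ for all other $n$.

Fix smooth functions $\chi$ and $\beta$, depending only on $\tau$. Require $\chi=1$ on $(-\infty,0]$ and $\chi=0$ on $[\tau/2,\infty)$. Require $\beta(0)=1$ and $\operatorname{supp}\beta\subset(-\tau/2,\tau/2)$. Define
$$\Lambda_0(s)=\begin{cases}\lambda_-+\chi(a-s)(\Lambda(s)-\lambda_-),&s\le a,\\ \Lambda(s),&a\le s\le b,\\ \lambda_++\chi(s-b)(\Lambda(s)-\lambda_+),&s\ge b,\end{cases}$$
$$\Lambda_1(s)=\Lambda_0(s)+\sum_nc_n\,\beta(s-s_n).$$
The bumps have disjoint supports and a fixed shape. Hence $\Lambda_1\to\Lambda$ in $\mathcal S^k$ as $\varepsilon\to0$ and $j\to\infty$, whatever the lengths of the chain and of the controls. Also $\Lambda_1=\Lambda$ on $[-j,j]$.

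Finally, obtain $\tilde\Lambda$ from $\Lambda_1$ by adding disjoint smooth bumps, with value $w_i$ at $t_i$ and sup norm $|w_i|$, that vanish at all other points of the schedule. Then $\|\tilde\Lambda-\Lambda_1\|_\infty\le\eta$, and $\tilde\Lambda=\Lambda_1$ if $\eta=0$.

The pullback solution for $\tilde\Lambda$ equals $X_-$ up to time $-N$. It then reaches $x_0$, follows the chain, and is steered out of $B$. Afterwards it evolves under $f_+$ and never enters $B$. So $\tilde\Lambda\in\mathcal T_v$. ∎

## 5. Proof of Theorem B

We use a standard covering fact.

**(Cov)** Let $D\subset\mathbb R^\ell$ be a closed ball about $a$, and let $G:D\to\mathbb R^\ell$ be $C^1$ with $DG(a)$ invertible. Then there is $\delta>0$ such that, for every continuous $\hat G$ with $\sup_D|\hat G-G|\le\delta$, the set $\hat G(D)$ contains the closed $\delta$-ball about $G(a)$.

To prove it, choose $\delta$ so that a local inverse of $G$ maps the closed $2\delta$-ball about $G(a)$ into $D$. For $y$ in the $\delta$-ball, apply Brouwer's theorem to $q\mapsto y+q-\hat G(G^{-1}(q))$ on the $2\delta$-ball.

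By Theorem A(2), every shift in the open set $\mathcal S^k\setminus\overline{\mathcal T_\infty}$ has an $(\infty,0)$-family. It remains to show that $\mathcal T_\infty$ lies in the closure of its interior.

A shift in $\mathcal T_\infty$ has no $(\infty,0)$-family. It is therefore a limit of the shifts $\Lambda_1$ built in Section 4, with $\tau=1$. So it suffices to approximate one such $\Lambda_1$ by interior points of $\mathcal T_\infty$.

**Step 1: using the schedule as a control.** Let $(s_n)$ be the tipping schedule for $\Lambda_1$ and $(z_n)$ its pullback solution. By (H3), we can shift the index so that:

- $\Lambda_1=\lambda_+$ on $[s_{-1},\infty)$, and $s_n=s_0+n$ for $n\ge-1$;
- $z_n\notin B$ and $A_n:=Df_+(z_n)$ is invertible for $n\ge0$.

Put
$$R_n=(A_n\cdots A_0)^{-1}D_\lambda f(z_n,\lambda_+).$$
The image of $D_uF_N^+(z_n,0)$ is $A_{n+N-1}\cdots A_0$ applied to $\sum_{i=n}^{n+N-1}\operatorname{im}R_i$. Thus (H2) gives $\sum_{i\ge n}\operatorname{im}R_i=\mathbb R^\ell$ for every $n\ge0$. We can therefore choose, successively, indices $0\le n_1<\dots<n_\ell$ and vectors $e_i\in\mathbb R^m$ such that the $R_{n_i}e_i$ form a basis.

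For $\varepsilon>0$ set
$$\Lambda_2(s)=\Lambda_1(s)+\varepsilon\sum_{i=1}^\ell(s-s_{n_i})\,\beta(s-s_{n_i})\,e_i.$$
This shift has the same values as $\Lambda_1$ on the schedule, and it tends to $\Lambda_1$ in $\mathcal S^k$ as $\varepsilon\to0$. We show that it is interior to $\mathcal T_\infty$.

Fix $M>n_\ell$. For $d\in\mathbb R^\ell$ with $|d|\le1/4$, change the schedule by replacing each $s_{n_i}$ with $s_{n_i}+d_i$. For a shift $\hat\Lambda$, let $G_{\hat\Lambda}(d)$ be the value at time $M$ of the resulting pullback solution. Then $G_{\Lambda_2}$ is $C^1$, $G_{\Lambda_2}(0)=z_M$, and
$$\partial_{d_i}G_{\Lambda_2}(0)=\varepsilon A_{M-1}\cdots A_0R_{n_i}e_i.$$
These vectors form a basis. Also, $G_{\hat\Lambda}\to G_{\Lambda_2}$ uniformly as $\hat\Lambda\to\Lambda_2$. By (Cov), there is a closed ball $D_M$ about $z_M$ that lies in the image of $G_{\hat\Lambda}$ for all $\hat\Lambda$ in a neighbourhood of $\Lambda_2$.

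**Step 2: choosing the rest of the schedule.** Fix such a $\hat\Lambda$. As $s\to\infty$, $f(\cdot,\hat\Lambda(s))\to f_+$ uniformly on compact sets. Apply (Cov) to $f_+$ at $z_M,z_{M+1},\dots$ in turn. We obtain times $\hat s_n$, with $\hat s_M\ge s_M$ and $\hat s_{n+1}\ge\hat s_n+1$, and closed balls $D_n$ about $z_n$, with radii tending to $0$, such that
$$f(D_n,\hat\Lambda(\hat s_n))\supset D_{n+1}\qquad(n\ge M).$$

By compactness, some $y\in D_M$ has an orbit under these maps that lies in $D_n$ at every time $n\ge M$. Choose $d$ with $G_{\hat\Lambda}(d)=y$. Use the corresponding schedule before time $M$, and use $\hat s_n$ from time $M$ on.

The pullback solution satisfies $|x_n-z_n|\to0$. Since $z_n\notin B$ and $B$ is open, $x_n\not\to X_+$. Hence $\hat\Lambda\in\mathcal T_\infty$. ∎

## 6. Proof of Proposition 1

The argument is a dimension count of the kind used in Takens's embedding theorem [T].

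Fix $\lambda_*\in\{\lambda_-,\lambda_+\}$. Put $g=f(\cdot,\lambda_*)$ and $b=\partial f/\partial\lambda^1(\cdot,\lambda_*)$, where $\lambda^1$ is the first parameter. For matrices $A_i$ and vectors $b_i$, $0\le i<\ell$, define the polynomial
$$\Pi=\det A_0\cdot\det\big[A_{\ell-1}\cdots A_1b_0,\ \dots,\ A_{\ell-1}b_{\ell-2},\ b_{\ell-1}\big].$$
It is nonzero when every $A_i$ is the same cyclic permutation matrix and every $b_i$ is the first basis vector.

Call $x$ *bad* if $\Pi$ vanishes at $A_i=Dg(g^i(x))$, $b_i=b(g^i(x))$. If $g^n(z)$ is not bad, then $Dg(g^n(z))$ is invertible. In that case $D_uF_{n+\ell}(z,0)$ is also onto, as one sees from the last $\ell$ controls. So it suffices to show that, generically, no orbit is bad at infinitely many times.

Suppose an orbit is bad infinitely often. If it is eventually periodic, it contains a cycle of distinct points $x_0,\dots,x_{p-1}$ with $x_0$ bad. Otherwise it contains a segment of distinct points $x_0,\dots,x_{p-1}$ with $\ell+1$ disjoint blocks of length $\ell$ on which $\Pi$ vanishes. In both cases
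$$J_f(x_0,\dots,x_{p-1})=\big(x_i,\ g(x_i),\ Dg(x_i),\ b(x_i)\big)_{0\le i<p}$$
lies in one of countably many algebraic sets $\Sigma$. Each has codimension at least $p\ell+1$:

- For a cycle, there are $p\ell$ independent linear equations $g(x_i)=x_{i+1\bmod p}$. There is also the equation $\Pi=0$ in the derivative variables. It remains nontrivial with indices taken mod $p$, by the example above.
- For a segment, there are $(p-1)\ell$ linear equations. There are also $\ell+1$ nontrivial equations in disjoint sets of derivative variables.

Fix such a $\Sigma$ and a compact set $Z$ of $p$-tuples of distinct points. The condition $J_f(Z)\cap\Sigma=\emptyset$ is open in $f$. We show that it is dense.

We may assume $f$ is smooth. Add to it
$$\varphi(x,\lambda)\big(P(x)+(\lambda^1-\lambda^1_*)R(x)\big),$$
where $P$ and $R$ are polynomial maps of degree at most $2p-1$. Here $\varphi$ is a compactly supported cutoff equal to $1$ near all points $(x_i,\lambda_*)$ that occur in $Z$.

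By Hermite interpolation, $(x_0,\dots,x_{p-1},P,R)\mapsto J$ is a submersion for tuples near $Z$. The set $\Sigma$ is a finite union of manifolds of codimension at least $p\ell+1$. Its preimage therefore has dimension smaller than that of the space of pairs $(P,R)$, and projects to a null set in that space. So there are arbitrarily small $(P,R)$ for which the condition holds.

Intersect over all $\Sigma$, over a countable compact exhaustion of the tuples, and over both choices of $\lambda_*$. ∎

## 7. Proof of Theorem C

By the implicit function theorem, $X$ is $C^1$ with $X'=(I-A)^{-1}D_\lambda f\,\Lambda'$. So $A$ and $X'$ are bounded and uniformly continuous.

By [K, Lemma 8], there are $C>0$ and $c\in(0,1)$ with $\|A(s)^j\|\le Cc^j$ for all $s$ and $j$. Fix $c<\theta<\kappa<1$ and define
$$|y|_s=\sum_{j\ge0}\theta^{-j}|A(s)^jy|.$$
These norms are uniformly equivalent to the Euclidean norm, depend uniformly continuously on $s$, and satisfy $|A(s)y|_s\le\theta|y|_s$. Since $f$ is $C^1$, there are $\rho,v_0,C_1>0$ such that
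$$|f_s(X(s)+y)-X(t)|_t\le\kappa|y|_s+C_1(t-s)\qquad(|y|_s\le\rho,\ \ 0\le t-s\le v_0).\tag{4}$$
Take $\rho$ small. Then the sets $K(s)=\{x:|x-X(s)|_s\le\rho\}$ satisfy (I2) and (I3). By (4), they satisfy (I1) for small $v$ and $\eta$.

Put $e_n=x_n-X(s_n)$ and $d_n=s_{n+1}-s_n\le v$. Since $e_n\to0$ as $n\to-\infty$, induction using (4) gives $|e_n|_{s_n}\le C_1v/(1-\kappa)$ for all $n$, once $v$ is small. Therefore, uniformly,
$$e_{n+1}=A(s_n)e_n-d_nX'(s_n)+o(v).$$

Fix $J$ and iterate this $J$ times. By uniform continuity we may evaluate $A$ and $X'$ at $s_n$ throughout, which gives
$$e_n=A(s_n)^Je_{n-J}-\sum_{j<J}d_{n-j-1}A(s_n)^jX'(s_n)+o(v).$$
The first term and the tail of the series in (2) are both $O(c^Jv)$, with constants independent of $J$. Divide by $v$, let $v\to0$, and then let $J\to\infty$. This proves (2).

For an absolutely summable sequence of vectors $y_j$,
$$\sup_{0\le\delta_j\le v}\Big|\sum_j\delta_jy_j\Big|=v\max_{|p|=1}\sum_j\max\{0,\langle p,y_j\rangle\}.$$
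The supremum is unchanged if we require $\inf_j\delta_j>0$. Every such sequence occurs as the sequence of past steps of a schedule, with any prescribed value of $s_n$. This gives the constant $\Gamma$. ∎

## 8. The limits of simpler criteria

### An open set missed by the earlier tests

Fix an integer $q\ge0$, and put $L=2q+4$ and $\mu=1-1/(4L)$. Let $g$ be smooth and bounded, with $g(x)=-\mu x$ on $[-L,L]$ and $g\ge L+3$ on $[L+\frac12,\infty)$. Take $f(x,\lambda)=g(x)+\lambda$ and $\lambda_\pm=X_\pm=0$.

Let $\Lambda$ be smooth and compactly supported, with values in $[-1,1]$. Suppose it sweeps across $[-1,1]$ on each of $2L+1$ disjoint intervals. A schedule can then produce $x_n=(-1)^{n+1}n/2$ for $0\le n\le2L$, because the required parameter values have modulus at most $3/4$. One more step with $\lambda=1$ gives $x=L+\frac34$, and the orbit stays above $L+\frac12$ from then on. So all shifts uniformly near $\Lambda$ tip.

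For these shifts, the stable path $X=\Lambda/(1+\mu)$ lies in $[-1,1]$, and this interval lies in the basin of every $X(s)$. Also $f_+(f_0(0))\in B$. So neither of Kiers's tipping conditions applies.

In fact, tipping requires more than $q$ jumps. As long as $|x_n|\le L$, the error $e_n=x_n-X(s_n)$ satisfies
$$e_{n+1}=-\mu e_n-\big(X(s_{n+1})-X(s_n)\big).$$
Suppose at most $q$ steps of the schedule exceed $(1-\mu)/\|X'\|_\infty$. Then $|e_n|\le2q+1$ for all $n$. The orbit stays in $[-L,L]\subset B$, and by Lemma 2 it does not tip.

### Proof of Theorem D

By Matiyasevich's nine-unknowns theorem [J], no algorithm decides whether a polynomial $P\in\mathbb Z[n_1,\dots,n_9]$ has a zero in nonnegative integers. Given a nonconstant $P$, let $H(a,c)=a^{\deg P}P(c/a)$ be its homogenization.

Use the state $(a,c_1,\dots,c_9,z,u,w)$ and the parameters $(\alpha,\mu_1,\dots,\mu_9,\beta,\gamma,\delta)$. Define the map by
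$$a'=\frac{a+\alpha}2,\qquad c_i'=\frac{c_i+\mu_ia}2,\qquad z'=\frac{z+a\sum_i\mu_i(1-\mu_i)}2,\qquad u'=\frac{u+\beta}2,$$
$$w'=\frac{\gamma u}{1+z^2+H(a,c)^2}+\delta\,\frac{2w^2}{1+w^2}.$$
Adjoin an additive forcing as further parameters, which $\Lambda$ keeps at zero.

The shift $\Lambda$ is constant near $\pm\infty$, and its components lie in $[0,1]$. Initially $\alpha=\beta=1$ and the other components are $0$. They then move one at a time, in this order:

1. $\alpha$ falls to $0$.
2. Each $\mu_i$ in turn rises to $1$, stays there on an interval, and returns to $0$.
3. $\beta$ falls to $0$.
4. $\gamma$ rises to $1$ and returns to $0$.
5. $\delta$ rises to $1$.

*The frozen maps.* The point $(a,c,z,u,w)=(\alpha,0,0,\beta,0)$ is fixed. The Jacobian there is triangular with diagonal entries $1/2$ and $0$, so these points form a stable path. The basin is all of $\mathbb R^{13}$ if $\delta<1$, and is the slab $|w|<1$ if $\delta=1$.

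Choosing bounds for $a,c,z,u,w$ in turn gives invariant boxes, so (H1) holds. The additive forcing gives (H2). The derivative of $2w^2/(1+w^2)$ is nonzero for $|w|\ge1$, which gives (H3).

*The schedules.* Along any pullback solution we have $a_n>0$ and $u_n,w_n\in[0,1]$. Since $c$ and $z$ vanish as long as $\alpha>0$, induction gives
$$\frac{c_n}{a_n}=\sum_{j<n}\mu(s_j),\qquad\frac{z_n}{a_n}=\sum_{j<n}\sum_i\mu_i(s_j)\big(1-\mu_i(s_j)\big).\tag{5}$$
The schedule tips exactly when $w_n=1$ for all large $n$.

Suppose it tips, and take the first $n$ with $w_{n+1}=1$. Since $\gamma\delta=0$ and $w_n<1$, we must have $z_n=H(a_n,c_n)=0$. By (5), every earlier sampled $\mu_i$ is $0$ or $1$. Hence $c_n/a_n$ is a zero of $P$ in nonnegative integers.

Conversely, let $(n_1,\dots,n_9)$ be such a zero. Sample the initial parameter at all negative times. Then, for each $i$ in turn, take $n_i$ samples where $\mu_i=1$. Next take one sample where $\gamma=1$, and take all later samples where $\delta=1$.

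Just before the map with $\gamma=1$ is applied, $u=1$ and $z=H=0$. So $w$ becomes $1$ and stays there. Thus some schedule tips if and only if $P$ has a zero.

*None of these paths is FIS.* Let $s$ lie between stages 1 and 2. A set $K(s)$ as in the definition of FIS would contain $\lim_nf_s^n(X_-)=(0,0,0,1,0)$. The later map with $\gamma=1$ sends this point to one with $w=1$, which is outside $B$. This contradicts (1). Hence $P=1+n_1$ gives a model that never tips and is not FIS. ∎

## 9. Flows

Now let $f_s$ be vector fields with flows $\Phi^s_t$. Let $X(s)$ be a path of hyperbolic sinks, and let $B$ be the basin of $X_+$ under the flow $\Phi^+_t$ of $f_+$.

Following [KJ], the path is *FIS* if there are increasing compact sets $K(s)$ that satisfy (1), have $X(s)\in\operatorname{int}K(s)$, and are strictly inflowing. We take the last condition to mean that $\Phi^s_t(K(s))\subset\operatorname{int}K(s)$ for all $t>0$.

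A shift $\tilde\Lambda\in\mathcal S^1$ *can tip* if, for some smooth increasing diffeomorphism $\sigma$ of $\mathbb R$, the solution of $\dot x=f(x,\tilde\Lambda(\sigma(t)))$ with $x(-\infty)=X_-$ does not converge to $X_+$.

**Theorem E.** Suppose the parameters include an additive forcing. Suppose also that every $f_s$, $s\in\overline{\mathbb R}$, points strictly inward on the boundary of a ball $Q$ with $X_-\in\operatorname{int}Q$. Then the path is FIS if and only if $\Lambda$ has a uniform neighbourhood in which no shift can tip.

*Proof that FIS is necessary.* Fix a small $\delta\in(0,1)$. For $s\in\overline{\mathbb R}$, let $K(s)$ be the closure of the set of points reachable from $X_-$ by
$$\dot x=f_{\sigma(t)}(x)+u(t).$$
Here $\sigma$ is a nondecreasing step function with values in $[-\infty,s]$, and $u$ is piecewise continuous with $|u|\le\delta$. These sets lie in $Q$ and increase with $s$. Each $K(s)$ is forward invariant under $\dot x=f_s(x)+u$ for all such $u$.

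Let $L\ge1$ be a common Lipschitz constant for the $f_s$ on the unit neighbourhood of $Q$. Let $x\in K(s)$, $t>0$ and $|y|\le\delta t/(1+Lt)$. The curve $\theta\mapsto\Phi^s_\theta(x)+\theta y/t$, $0\le\theta\le t$, solves $\dot x=f_s(x)+u$ with $|u|\le\delta$. Hence $\Phi^s_t(x)+y\in K(s)$, and $K(s)$ is strictly inflowing.

In particular, if $X(s)\in K(s)$, then $K(s)$ contains the ball of radius $\delta/(1+L)$ about $X(s)$. This holds at $s=-\infty$. By nestedness and the continuity of $X$ on $\overline{\mathbb R}$, it extends to all $s$ in finitely many steps. So every condition of FIS holds, except possibly $K_+\subset B$.

Suppose the path is not FIS. Then there is $z\in K_+\setminus B$. Take a controlled solution on an interval $[0,T]$ that ends very near $z$, and make three approximations:

- Replace $\Lambda$ by a uniformly close shift $\Lambda_0$ that equals $\lambda_\pm$ for $\pm s\ge j$. We may then assume that $\sigma$ has values in $[-j,j]$.
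- Approximate $\sigma$ in $L^1[0,T]$ by a smooth increasing diffeomorphism of $\mathbb R$ with $\sigma(0)=-j$ and $\sigma(T)=j$.
- Approximate $u$ in $L^1$ by a smooth function supported in $(0,T)$ with $|u|\le\delta$.

By Gronwall's inequality, the new endpoint $y$ is still as near $z$ as we wish.

Let $\chi$ be smooth, equal to $1$ near $0$ and to $0$ on $[1,\infty)$. Continue the solution by
$$x(T+t)=\chi(t)\Phi_t^+(y)+(1-\chi(t))\Phi_t^+(z).$$
The forcing $\dot x-f_+(x)$ that this requires is $C^1$ and compactly supported. It has size at most $\delta$ when $y$ is near enough to $z$. Extend $u$ by this forcing, and add $u\circ\sigma^{-1}$ to the additive component of $\Lambda_0$.

The resulting shift is within $2\delta$ of $\Lambda$. Its solution eventually follows the $f_+$-orbit of $z$, so it tips. Since $\delta$ was arbitrary, FIS is necessary.

*Proof that FIS is sufficient.* First extend the family to $\overline{\mathbb R}$. Let $K(-\infty)$ be a small inflowing ellipsoid about $X_-$. Let $K(\infty)$ be the forward $f_+$-orbit of a compact neighbourhood of $K_+$ in $B$. The extended family is increasing and consists of compact sets. Each $K(s)$ is forward invariant under $f_s$, and $\Phi^s_{T}(K(s))\subset\operatorname{int}K(s)$ for some $T=T(s)>0$.

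An *$\varepsilon$-solution over* an interval $J$ is a $C^1$ curve with $|\dot x-f_{\sigma(t)}(x)|\le\varepsilon$, where $\sigma$ is continuous and nondecreasing with values in $J$. Let $P(a,b)$ be the following statement:

> For every neighbourhood $W$ of $K(b)$, there are a neighbourhood $V$ of $K(a)$ and $\varepsilon>0$ such that $\varepsilon$-solutions over $[a,b]$ starting in $V$ stay in $W$.

By nestedness, $P(a,b)$ and $P(b,c)$ together imply $P(a,c)$.

Fix $c\in\overline{\mathbb R}$ and a neighbourhood $W$ of $K(c)$. Apply Gronwall's inequality on successive intervals of length $T(c)$. This gives a neighbourhood $V$ of $K(c)$, an interval neighbourhood $J$ of $c$, and $\varepsilon>0$ with the following property. Every $\varepsilon$-solution over $J$ starting in $V$ stays in $W$, and lies in $K(c)$ at times $T(c),2T(c),\dots$. There are two consequences.

First, $P(c,c)$ holds. Moreover, if $P(-\infty,b)$ holds for all $b<c$, then so does $P(-\infty,c)$. For $c>-\infty$, take $b\in J$ with $b<c$, and use $V$ as the neighbourhood of $K(b)$.

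Second, $P(c,b)$ holds for all $b>c$ in $J$. Exact solutions over $[c,b]$ that start in $K(c)$ stay in $K(b)$. This is clear when $\sigma$ is a step function, and follows in general by approximation. Now take $\varepsilon$ small and an $\varepsilon$-solution starting near $K(c)$. It returns to $K(c)$ at every positive multiple of $T(c)$. On each time interval $[nT(c),(n+1)T(c)]$ it is therefore close to such an exact solution, uniformly in $n$.

Consider the supremum of those $c$ for which $P(-\infty,b)$ holds for all $b\le c$. The two consequences show that this supremum is attained and equals $\infty$.

Apply $P(-\infty,\infty)$ with a compact $W\subset B$. For every shift uniformly near $\Lambda$ and every $\sigma$, the solution from $X_-$ stays in $W$. Its limit set is a compact subset of $B$ that is invariant under $\Phi^+_t$. As in Lemma 2, it equals $\{X_+\}$. ∎

## References

[APW] P. Ashwin, C. Perryman, S. Wieczorek, *Parameter shifts for nonautonomous systems in low dimension: bifurcation- and rate-induced tipping*, Nonlinearity 30 (2017).

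[J] J. P. Jones, *Universal Diophantine equation*, J. Symbolic Logic 47 (1982).

[JK] S. Jelbart, C. Kuehn, *Discrete geometric singular perturbation theory*, arXiv:2201.06996.

[K] C. Kiers, *Rate-induced tipping in discrete-time dynamical systems*, arXiv:1907.11601. Numbering follows the July 2019 version.

[KJ] C. Kiers, C. K. R. T. Jones, *On conditions for rate-induced tipping in multi-dimensional dynamical systems*, J. Dynam. Differential Equations; arXiv:1810.02808.

[L] J. Liu, *Converse barrier functions via Lyapunov functions*, arXiv:2007.11086.

[MM] K. Meyer, R. McGehee, *Intensity: a metric approach to quantifying attractor robustness in ODEs*, SIAM J. Appl. Dyn. Syst. 21 (2022).

[R] S. Ratschan, *Converse theorems for safety and barrier certificates*, arXiv:1701.03948.

[T] F. Takens, *Detecting strange attractors in turbulence*, Lecture Notes in Math. 898 (1981).

[WXA] S. Wieczorek, C. Xie, P. Ashwin, *Rate-induced tipping: thresholds, edge states and connecting orbits*, Nonlinearity 36 (2023).

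[WZA] J. Q. Wang, Y. Zheng, E. G. Altmann, *Fractals in rate-induced tipping*, arXiv:2601.16373.

[Z] G. Zhang, *An application of optimal control theory to R-tipping*, arXiv:2312.10906.
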